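\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{A short proof of global existence and scattering for quasilinear
wave-Klein-Gordon systems in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \ We give a short proof of Q.~Zhang's theorem on global
existence, pointwise decay and linear scattering for quasilinear
wave-Klein-Gordon systems in $\R^{1+2}$ with null nonlinearities and small,
compactly supported data. The hypotheses and conclusions are unchanged. The
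proof rests on one pointwise bound for the remainder of a normal form.
Integrating this bound in three ways gives the uniform energy estimate, the
decay of the wave component, and scattering.

\section{Introduction}

This paper concerns the system
\begin{equation}\label{eq}
\left\{\begin{aligned}
-\Box u&=N_1(v,v)+N_2(u,v),\\
-\Box v+v&=N_1(v,u)+N_2(u,u),
\end{aligned}\right.
\qquad N_i(w,z):=P_i^{\gamma\alpha\beta}\p_\gamma w\,\p_\alpha\p_\beta z,
\end{equation}
in $\R^{1+2}$, with data
\begin{equation}\label{data}
(u,\p_tu,v,\p_tv)|_{t=2}=(u_0,u_1,v_0,v_1).
\end{equation}
The constants $P_i^{\gamma\alpha\beta}=P_i^{\gamma\beta\alpha}$, $i=1,2$, obey
the null condition
\begin{equation}\label{null}
P_i^{\gamma\alpha\beta}\xi_\gamma\xi_\alpha\xi_\beta=0
\quad\text{whenever}\quad \xi_0^2=\xi_1^2+\xi_2^2 .
\end{equation}
Here $\p_0=\p_t$ and $\Box=g^{\alpha\beta}\p_\alpha\p_\beta$, where
$g=\mathrm{diag}(-1,1,1)$ is also used to raise indices. Greek indices run over
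$\{0,1,2\}$, the indices $a,b$ run over $\{1,2\}$, and repeated indices are
summed. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on the
coefficients of the null forms, the number of derivatives, and the exponent
$\delta$ below.

We begin with some background on wave equations. In three space dimensions the
null condition gives global existence for small data, by the work of Klainerman
\cite{K86} and Christodoulou \cite{Ch}. The two-dimensional quasilinear case is
due to Alinhac \cite{Al}. Dong-LeFloch-Lei \cite{DLL} and Li \cite{Li} later
showed that the top order energy of Alinhac's solutions stays bounded.

For coupled wave and Klein-Gordon equations in three space dimensions we refer
to Georgiev \cite{Geo}, Katayama \cite{Kat} and LeFloch-Ma \cite{LM}. In two
space dimensions, Ma \cite{Ma} treated diagonal quasilinear systems and Stingo
\cite{St} a quasilinear model with $Q_0$ interactions. Dong \cite{Do} and
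Dong-Ma-Yuan \cite{DMY} studied null interactions without compact support.
Ifrim-Stingo \cite{IS} obtained almost global solutions for systems coupled as
in \eqref{eq}. For compactly supported data the global problem
\eqref{eq}-\eqref{data} was solved by Zhang \cite{Z}. Our purpose is to simplify
the proof in \cite{Z}, which is the only one we know of.

For $l\in\mathbb{N}$ let
$\cX_l:=(\dot H^{l+1}\cap\dot H^1)\times H^l\times H^{l+1}\times H^l$ over
$\R^2$, with
\[
\|(f_1,f_2,f_3,f_4)\|_{\cX_l}^2
=\|\nabla f_1\|_{H^l}^2+\|f_2\|_{H^l}^2+\|f_3\|_{H^{l+1}}^2+\|f_4\|_{H^l}^2,
\]
where $\|f\|_{H^l}=\|(1-\Delta)^{l/2}f\|_{L^2}$.

\begin{thm}[Zhang \cite{Z}]\label{main}
Fix an integer $N\ge14$ and $\delta>0$. There is $\epsilon_0>0$ with the
following property. If $0<\epsilon\le\epsilon_0$, the data are supported in
$\{|x|<1\}$, and
\[
\|u_0\|_{H^{N+1}}+\|u_1\|_{H^N}+\|v_0\|_{H^{N+1}}+\|v_1\|_{H^N}\le\epsilon,
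\]
then \eqref{eq}-\eqref{data} has a solution for all $t\ge2$, and
\begin{equation}\label{decay}
|v|\lesssim\epsilon t^{-1},\qquad |u|\lesssim\epsilon t^{-1/2+\delta},\qquad
|\p u|\lesssim\epsilon t^{-1/2}.
\end{equation}
Furthermore, there is a solution of $\Box u^*=0$, $-\Box v^*+v^*=0$ with data in
$\cX_{N-5}$ such that
\[
\lim_{t\to\infty}
\|(u,\p_tu,v,\p_tv)(t)-(u^*,\p_tu^*,v^*,\p_tv^*)(t)\|_{\cX_{N-5}}=0 .
\]
\end{thm}

\noindent{\bf Difficulties and key ideas.}
We work on the hyperboloids $s=\sqrt{t^2-|x|^2}=\mathrm{const}$ of Klainerman
\cite{K85}, H\"ormander \cite{Ho} and LeFloch-Ma \cite{LM}. There the quadratic
terms have $L^2$ norm of size $s^{-1}$, which just fails to be integrable. We
keep the basic remedy of \cite{Z}. The top order energy is estimated for both
equations together and is allowed to grow slowly, while a lower order energy is
bounded by means of the unknowns
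\begin{equation}\label{nf}
\tilde u:=u+\tfrac14N_1(v,v)+N_2(u,v),\qquad \tilde v:=v-N_2(u,u).
\end{equation}
These unknowns and the energy identity \eqref{divX} below come from \cite{Z}.
The simplification has three sources.

First, we estimate the transformed equations only pointwise. Up to a small power
of $s$, we prove
\begin{equation}\label{idea}
|\Box\tilde u|+|\Box\tilde v-\tilde v|\lesssim\epsilon^2t^{-1}s^{-2},
\end{equation}
also after applying $N-5$ vector fields. This loses almost nothing, because in
two space dimensions $t^{-1}$ has $L^2$ norm $O(\sqrt{\log s})$ on the part of a
hyperboloid where the solution lives. Unlike an $L^2$ bound, \eqref{idea} is not
tied to a foliation. Its $L^2$ norm on hyperboloids closes the bootstrap, its
$L^1$ norm at fixed $t$ gives the decay of $u$, and its $L^2$ norm at fixed $t$
gives scattering. We thereby dispense with the conformal energy, the weighted
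$L^2$ estimate and the hyperboloidal scattering criterion
\cite[Propositions 2.2, 2.3 and Lemma 5.1]{Z}, as well as the further energy
estimate on flat slices in \cite[Section 5]{Z}.

Second, \eqref{idea} follows from a few lines of algebra. Up to errors of the
size allowed in \eqref{idea}, the two factors of a product may exchange
derivatives, and one may set $\Box u=0$ and $\Box v=v$ inside a product. This way
of computing is borrowed from the algebraic normal form method for Klein-Gordon
equations, which goes back to Kosecki \cite{Ko}; see Katayama-Ozawa-Sunagawa
\cite[Section 4]{KOS}. It applies here although one mass is zero. It replaces the
improved decay of $\p^2u$ and the expansion of null forms with variable
coefficients \cite[Lemmas 2.3 and 2.4]{Z}.

Third, every term of the top order estimate is controlled by one trilinear
inequality, \eqref{tri}. This is a compact form of the hyperboloidal null form
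estimates of \cite{LM}.

Apart from Sobolev's embedding and the solution formulas for the linear
equations, the only result used without proof is the classical local theory
recalled in Section \ref{sboot}.

Section \ref{sP} contains the notation and the basic inequalities, and Section
\ref{sL} the two main lemmas. Global existence is proved in Section \ref{sG}, and
decay and scattering in Section \ref{sS}.

\section{Preliminaries}\label{sP}

\subsection{Notations}

Put $r=|x|$, $s=\sqrt{t^2-r^2}$ and $\cK=\{t\ge2,\ r\le t-1\}$. Our solutions
will vanish outside $\cK$, and pointwise estimates are understood in $\cK$, where
\begin{equation}\label{st}
t\le t(t-r)\le s^2\le t^2 .
\end{equation}
The hyperboloid $\cH_s=\{t=\sqrt{s^2+r^2}\}$ is parametrized by $x$ and carries
the measure $dx$.

Let $L_a=x_a\p_t+t\p_a$. We write $\Gamma^I$ for a product, in any order, of
$|I|$ fields from $\{\p_0,\p_1,\p_2,L_1,L_2\}$, and set
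$|f|_k=\sum_{|I|\le k}|\Gamma^If|$. These fields commute with $\Box$, and
\begin{equation}\label{comm}
[L_a,\p_t]=-\p_a,\qquad [L_a,\p_b]=-\delta_{ab}\p_t .
\end{equation}
Hence $|\p f|_k\sim\sum_{|I|\le k}|\p\Gamma^If|$, where
$\p f=(\p_0f,\p_1f,\p_2f)$. Also $|f_1f_2|_k\lesssim|f_1|_k|f_2|_k$.

Let $n=(1,-x_1/t,-x_2/t)=(s/t)\p s$. We split a covector $\xi$ and define its
norm by
\[
\xi=\xi_0n+\xi',\qquad |\xi|_*^2:=(s/t)^2\xi_0^2+|\xi'|^2 .
\]
Since $(\p f)'=t^{-1}(0,L_1f,L_2f)$, we have
\begin{equation}\label{star}
|n|_*=\frac st,\qquad \frac st|\xi|\lesssim|\xi|_*\lesssim|\xi|,\qquad
|\p f|_*\sim\frac st|\p f|+\frac1t\sum_a|L_af| .
\end{equation}
For a pair of functions $(\phi,\psi)$ define
\begin{gather*}
e_k[\phi,\psi]:=\Big(\sum_{|I|\le k}
\big(|\p\Gamma^I\phi|_*^2+|\p\Gamma^I\psi|_*^2+|\Gamma^I\psi|^2\big)\Big)^{1/2},\\
E_k[\phi,\psi](s):=\|e_k[\phi,\psi]\|_{L^2(\cH_s)} .
\end{gather*}
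For the solution $(u,v)$ we simply write $e_k$ and $E_k$.

\subsection{Energy and Sobolev inequalities}

Since $dt\,dx=(s/t)\,ds\,dx$, the divergence theorem gives
\begin{equation}\label{div}
\frac{d}{ds}\int_{\cH_s}n_\alpha X^\alpha\,dx
=\int_{\cH_s}\frac st\,\p_\alpha X^\alpha\,dx,\qquad s\ge2,
\end{equation}
for smooth vector fields $X$ supported in $\cK$. The usual energy current
$T=T[\phi,\psi]$ is
\[
T^0=\tfrac12\big(|\p\phi|^2+|\p\psi|^2+\psi^2\big),\qquad
T^a=-\p_t\phi\,\p_a\phi-\p_t\psi\,\p_a\psi .
\]
As $|\p f|_*^2=|\p f|^2+2(x_a/t)\p_af\,\p_tf$, it satisfies
\begin{equation}\label{T}
n_\alpha T^\alpha=\tfrac12e_0[\phi,\psi]^2,\qquad
\p_\alpha T^\alpha=(-\Box\phi)\p_t\phi+(-\Box\psi+\psi)\p_t\psi .
\end{equation}
The next two inequalities are standard \cite{Ho,LM}.

\begin{lem}
Let $\phi,\psi$ be smooth and supported in $\cK$, and let $s\ge2$. Then
\begin{gather}
E_k[\phi,\psi](s)\lesssim E_k[\phi,\psi](2)
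+\int_2^s\big\||\Box\phi|_k+|\Box\psi-\psi|_k\big\|_{L^2(\cH_\tau)}\,d\tau,
\label{lin}\\
\sup_{\cH_s}\,t\,e_k[\phi,\psi]\lesssim E_{k+2}[\phi,\psi](s).\label{sob}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{lin}, apply \eqref{div} to
$\sum_{|I|\le k}T[\Gamma^I\phi,\Gamma^I\psi]$, and use \eqref{T}, the bound
$(s/t)|\p_tf|\le|\p f|_*$ and the Cauchy-Schwarz inequality.

For \eqref{sob}, fix $(t_1,y)\in\cH_s$ and let $B=\{|x-y|\le t_1/2\}$. The
function $t(x)=\sqrt{s^2+r^2}$ has $|\nabla t|\le1$, so $t\sim t_1$ on $B$. On
restrictions to $\cH_s$, the field $L_a$ acts as $t(x)\,\p/\p x_a$. Rescaling the
embedding $H^2\subset L^\infty$ of the unit disc therefore gives
\[
t_1|f(t_1,y)|\lesssim\sum_{|J|\le2}\|L^Jf\|_{L^2(B)},
\]
where $L^J$ is a product of $|J|$ boosts. Let $|I|\le k$ and
$w\in\{\phi,\psi\}$. Take $f$ to be $(s/t_1)\p_\alpha\Gamma^Iw$,
$t_1^{-1}L_a\Gamma^Iw$ or $\Gamma^I\psi$, with $s$ and $t_1$ constant. In each
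case $|L^Jf|\lesssim e_{k+2}[\phi,\psi]$ on $B$ by \eqref{comm} and
\eqref{star}, and \eqref{sob} follows.
\end{proof}

\subsection{Estimates of null forms}

For a constant tensor $P$, write
$P(\xi,\eta,\zeta)=P^{\gamma\alpha\beta}\xi_\gamma\eta_\alpha\zeta_\beta$. We call
$P$ null if it satisfies \eqref{null}, and we then call
$\cN(f_1,f_2)=P^{\gamma\alpha\beta}\p_\gamma f_1\p_\alpha\p_\beta f_2$ a null
form. No symmetry is required, so a null tensor stays null when its indices are
permuted. If $P$ is null, there is a linear form
$\ell(\xi)=\ell^\gamma\xi_\gamma$ with
\begin{equation}\label{factor}
P(\xi,\xi,\xi)=\ell(\xi)\,g(\xi,\xi).
\end{equation}
To see this well-known fact, divide by $g(\xi,\xi)$ as polynomials in $\xi_0$.
The remainder has degree at most one in $\xi_0$ and vanishes at
$\xi_0=\pm(\xi_1^2+\xi_2^2)^{1/2}$, so it is zero.

\begin{lem}\label{lnull}
Let $P$ be null, with null form $\cN$. Then
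\begin{gather}
|P(\xi,\eta,\zeta)|\lesssim(t/s)^2|\xi|_*|\eta|_*|\zeta|_*,\label{tri}\\
|P^{\gamma\alpha\beta}\xi_\gamma\p_\alpha\p_\beta f|
\lesssim(t/s)|\xi|_*\sum_{|J|\le1}|\p\Gamma^Jf|_* .\label{hess}
\end{gather}
Moreover, there are null forms $\cN_{IJK}$ such that
\begin{equation}\label{leib}
\Gamma^I\cN(f_1,f_2)=\cN(f_1,\Gamma^If_2)
+\sum_{|J|+|K|\le|I|,\ |K|<|I|}\cN_{IJK}(\Gamma^Jf_1,\Gamma^Kf_2).
\end{equation}
\end{lem}

\begin{proof}
Write $\xi=\xi_0n+\xi'$, where $|\xi_0|\le(t/s)|\xi|_*$ and $|\xi'|\le|\xi|_*$,
and do the same for $\eta$ and $\zeta$. Seven of the eight resulting terms cost
at most two factors $t/s$. The eighth is $\xi_0\eta_0\zeta_0P(n,n,n)$, and
$P(n,n,n)=-\ell(n)s^2/t^2$ by \eqref{factor}. This proves \eqref{tri}. Next,
\[
P^{\gamma\alpha\beta}\xi_\gamma\p_\alpha\p_\beta f
=P(\xi,n,\p\p_tf)+t^{-1}P^{\gamma a\beta}\xi_\gamma L_a\p_\beta f .
\]
For the first term use \eqref{tri} and $|n|_*=s/t$. For the second use
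\eqref{comm}, \eqref{star} and $t^{-1}(t/s)^2\le t/s$. This proves \eqref{hess}.

Formula \eqref{leib} is classical \cite[Lemma 6.6.5]{Ho}. By \eqref{comm}, each
field satisfies $[\Gamma,\p]f=c\,\p f$ for a constant matrix $c$ with
$g(c\xi,\xi)=0$. Hence
$\Gamma\cN(f_1,f_2)=\cN(\Gamma f_1,f_2)+\cN(f_1,\Gamma f_2)+\cN'(f_1,f_2)$, where
$\cN'$ has the tensor
\[
P'(\xi,\eta,\zeta)=P(c\xi,\eta,\zeta)+P(\xi,c\eta,\zeta)+P(\xi,\eta,c\zeta).
\]
Differentiating \eqref{factor} in the direction $c\xi$ gives
$P'(\xi,\xi,\xi)=\ell(c\xi)g(\xi,\xi)$. So $P'$ is null, and \eqref{leib} follows
by induction.
\end{proof}

We also need the familiar gain of $t^{-1}$ for the strong null forms
\cite{Geo}.

\begin{lem}\label{lQ}
Let $Q_{\alpha\beta}=\p_\alpha f_1\p_\beta f_2-\p_\beta f_1\p_\alpha f_2$. Then
$|Q_{\alpha\beta}|_k\lesssim t^{-1}|f_1|_{k+1}|f_2|_{k+1}$.
\end{lem}

\begin{proof}
We have $|1/t|_k\lesssim1/t$ and $|x_a/t|_k\lesssim1$ in $\cK$, and
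\[
Q_{a\beta}=\frac1t\big(L_af_1\,\p_\beta f_2-\p_\beta f_1\,L_af_2\big)
-\frac{x_a}{t}Q_{0\beta}.
\]
Use this first with $\beta=0$, where $Q_{00}=0$, and then with
$(a,\beta)=(1,2)$.
\end{proof}

\section{Main lemmas}\label{sL}

In this section $(u,v)$ solves \eqref{eq} and is supported in $\cK$. Both lemmas
are pointwise statements and require no smallness.

\subsection{Top order energy identity}

With the symmetric matrix
$h^{\alpha\beta}:=P_1^{\gamma\alpha\beta}\p_\gamma v
+P_2^{\gamma\alpha\beta}\p_\gamma u$, the system reads
\begin{equation}\label{eqh}
-\Box u=h^{\alpha\beta}\p_\alpha\p_\beta v,\qquad
-\Box v+v=h^{\alpha\beta}\p_\alpha\p_\beta u .
\end{equation}

\begin{lem}\label{ltop}
If $(u,v)$ is smooth, there is a vector field $X$, supported in $\cK$, with
\[
\big|n_\alpha X^\alpha-\tfrac12e_N^2\big|\lesssim(te_0)\,e_N^2,\qquad
\frac st|\p_\alpha X^\alpha|\lesssim\frac{te_{N-7}}{s}\,e_N^2 .
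\]
\end{lem}

\begin{proof}
Let $|I|\le N$, $\phi=\Gamma^Iu$ and $\psi=\Gamma^Iv$. By \eqref{leib},
\[
-\Box\phi=h^{\alpha\beta}\p_\alpha\p_\beta\psi+F_1,\qquad
-\Box\psi+\psi=h^{\alpha\beta}\p_\alpha\p_\beta\phi+F_2 .
\]
Here $F_1,F_2$ are sums of null forms $\cN(\Gamma^Jw,\Gamma^Kz)$ with
$w,z\in\{u,v\}$, $|J|+|K|\le N$ and $|K|<N$. By \eqref{hess}, each of these is
$O((t/s)e_{|J|}e_{|K|+1})$. Both indices are at most $N$, and the smaller one is
at most $\lfloor(N+1)/2\rfloor\le N-7$, since $N\ge14$. Thus
\begin{equation}\label{F}
|F_1|+|F_2|\lesssim(t/s)e_{N-7}e_N .
\end{equation}
Put $q_\beta=\p_t\phi\,\p_\beta\psi+\p_t\psi\,\p_\beta\phi$. Then
$|\p_t\phi|+|\p_t\psi|\lesssim(t/s)e_N$ and $|q|_*\lesssim(t/s)e_N^2$. By the
symmetry of $h$,
\[
h^{\alpha\beta}\p_\alpha q_\beta
=h^{\alpha\beta}\big(\p_t\phi\,\p_\alpha\p_\beta\psi
+\p_t\psi\,\p_\alpha\p_\beta\phi\big)
+h^{\alpha\beta}\p_t(\p_\alpha\phi\,\p_\beta\psi).
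\]
Together with \eqref{T}, this shows that
\[
X_I^\alpha:=T^\alpha[\phi,\psi]-h^{\alpha\beta}q_\beta
+\delta_0^\alpha\,h^{\mu\nu}\p_\mu\phi\,\p_\nu\psi
\]
satisfies
\begin{equation}\label{divX}
\p_\alpha X_I^\alpha=F_1\p_t\phi+F_2\p_t\psi-(\p_\alpha h^{\alpha\beta})q_\beta
+(\p_th^{\alpha\beta})\p_\alpha\phi\,\p_\beta\psi .
\end{equation}
Each term on the right is $O((t/s)^2e_{N-7}e_N^2)$. For the first two this
follows from \eqref{F}. For the third, use \eqref{hess} with $\xi=q$ and the
indices of $P_i$ permuted. For the fourth, use \eqref{tri}. Finally, \eqref{tri}
and $(t/s)^2\le t$ give
\[
|h^{\alpha\beta}n_\alpha q_\beta|+|h^{\mu\nu}\p_\mu\phi\,\p_\nu\psi|
\lesssim(t/s)^2e_0e_N^2\le te_0\,e_N^2 .
\]
So $X=\sum_{|I|\le N}X_I$ has the required properties.
\end{proof}

\subsection{Nonlinear transforms}

For $\tilde u,\tilde v$ as in \eqref{nf}, we measure the correction and the
remainder by
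\[
D:=|\tilde u-u|_{N-3}+|\tilde v-v|_{N-3},\qquad
R:=|\Box\tilde u|_{N-5}+|\Box\tilde v-\tilde v|_{N-5}.
\]

\begin{lem}\label{lnf}
Let $(u,v)$ be of class $C^{N-1}$ and put $M:=te_{N-2}$. Then
\[
D\lesssim\frac{M^2}{ts},\qquad R\lesssim\frac{M^2+M^3}{ts^2}.
\]
\end{lem}

\begin{proof}
By \eqref{leib} and \eqref{hess},
\begin{equation}\label{quad}
|N_i(w,z)|_{N-3}\lesssim\frac ts\,e_{N-2}^2=\frac{M^2}{ts},
\qquad w,z\in\{u,v\}.
\end{equation}
This proves the bound for $D$.

Write $A\equiv B$ if $|A-B|_{N-5}\lesssim(M^2+M^3)/(ts^2)$. Let $\mathcal F$
consist of $v$ and the partial derivatives of $u$ and $v$ of orders $1$, $2$ and
$3$. By \eqref{star}, every $f\in\mathcal F$ satisfies $|f|_{N-4}\lesssim M/s$.
This gives two rules.
\begin{itemize}
\item[(A)] If $f_1,f_2\in\mathcal F$, then
$\p_\alpha f_1\,\p_\beta f_2\equiv\p_\beta f_1\,\p_\alpha f_2$, by Lemma
\ref{lQ}.
\item[(B)] If $f\in\mathcal F$ and $\p^j$ is a partial derivative of order
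$j\le2$, then $f\,\p^j\Box u\equiv0$ and $f\,\p^j\Box v\equiv f\,\p^jv$, by
\eqref{eq} and \eqref{quad}.
\end{itemize}
We apply them to the identity
\[
\Box N_i(w,z)=N_i(\Box w,z)+N_i(w,\Box z)
+2P_i^{\gamma\alpha\beta}\,\p^\mu\p_\gamma w\;\p_\mu\p_\alpha\p_\beta z .
\]
Rule (B) handles the first two terms. In the last one, if $w=u$, rules (A) and
(B) give
\[
\p_\gamma(\p^\mu u)\,\p_\mu(\p_\alpha\p_\beta z)
\equiv\Box u\;\p_\gamma\p_\alpha\p_\beta z\equiv0 .
\]
If $w=z=v$, rules (A), (B), (A), in this order, give
\[
\p^\mu(\p_\gamma v)\,\p_\alpha(\p_\mu\p_\beta v)
\equiv\p_\alpha\p_\gamma v\;\p_\beta\Box v
\equiv\p_\gamma(\p_\alpha v)\,\p_\beta v
\equiv\p_\alpha\p_\beta v\;\p_\gamma v .
\]
Therefore
\begin{equation}\label{three}
\Box N_1(v,v)\equiv4N_1(v,v),\qquad \Box N_2(u,v)\equiv N_2(u,v),\qquad
\Box N_2(u,u)\equiv0 .
\end{equation}

It remains to treat $N_1(v,u)$. The product $\p_\gamma v\,\p_\alpha\p_\beta u$ is
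symmetric in $(\alpha,\beta)$, and by (A) it is symmetric in $(\gamma,\alpha)$ up
to $\equiv$. So it is equivalent to its symmetrization in all three indices. By
\eqref{factor}, there is $\ell$ such that $P_1^{\gamma\alpha\beta}$ and
$\ell^\gamma g^{\alpha\beta}$ have the same symmetrization. Hence, by (B),
\begin{equation}\label{four}
N_1(v,u)\equiv\ell^\gamma\p_\gamma v\;\Box u\equiv0 .
\end{equation}
From \eqref{eq}, \eqref{three} and \eqref{four} we conclude that
\begin{align*}
-\Box\tilde u&=N_1(v,v)+N_2(u,v)-\tfrac14\Box N_1(v,v)-\Box N_2(u,v)\equiv0,\\
-\Box\tilde v+\tilde v&=N_1(v,u)+\Box N_2(u,u)\equiv0 .\qedhere
\end{align*}
\end{proof}

\section{Proof of the global existence}\label{sG}

We may assume $\delta\le1/2$ and $\epsilon\le1$. Put $\kappa:=\delta/4\le1/8$. We
take the data to be smooth until the end of Section \ref{send}.

\subsection{Local theory and bootstrap assumption}\label{sboot}

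We use the classical local theory (see \cite[Section 6.4]{Ho}, \cite{Kato} and
\cite[Chapter 2]{Maj}) for systems
\[
G_i^{\alpha\beta}(y,\p w)\,\p_\alpha\p_\beta w_i=B_i(y,w,\p w)
\qquad(\text{no sum over }i)
\]
in coordinates $y=(y^0,y^1,y^2)$. The coefficients are smooth, $B_i(y,0,0)=0$,
$G_i^{00}<0$, and $(G_i^{ab})$ is positive definite.
\begin{itemize}
\item Compactly supported data in $H^{N+1}\times H^N$ give a unique local
solution. It depends continuously on the data, propagates at finite speed, and is
smooth if the data are.
\item On a given bounded time interval, small data give a solution whose norm is
at most a constant times that of the data.
\item A solution extends past a finite time if, up to that time, its support and
its derivatives of order at most two stay bounded and the two conditions on $G_i$
hold uniformly.
\end{itemize}
By \eqref{eqh}, the functions $w_\pm=u\pm v$ solve
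\[
(g^{\alpha\beta}\pm h^{\alpha\beta})\p_\alpha\p_\beta w_\pm
=\pm\tfrac12(w_+-w_-).
\]
As long as $te_0$ is small, this system is of the above type both in the
coordinates $(t,x)$ and in the coordinates $(s,x)$. Indeed, $|h|\lesssim te_0$,
and in the coordinates $(s,x)$ we have $G_\pm^{ab}=\delta^{ab}\pm h^{ab}$ and, by
\eqref{tri},
\[
G_\pm^{00}=-1\pm(t/s)^2h^{\alpha\beta}n_\alpha n_\beta=-1+O(te_0).
\]
Since $h$ vanishes where the solution does, the solution is supported in $\cK$.

For small $\epsilon$ the solution thus exists for $2\le t\le3$. Expressing time
derivatives through the equations, we have
\begin{equation}\label{local}
\sum_{j\le N+1}\|\p^j(u,v)(t)\|_{L^2}
+\sum_{j\le N-1}\|\p^j(u,v)(t)\|_{L^\infty}\lesssim\epsilon,\qquad 2\le t\le3 .
\end{equation}
The region $\cK\cap\{s\le2\}$ lies in $\{t\le5/2\}$. Apply the divergence theorem
there to the field $X$ of Lemma \ref{ltop}. By \eqref{local}, the flux through
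$\{t=2\}$ and the integral of $\p_\alpha X^\alpha$ are $O(\epsilon^2)$. Hence, for
small $\epsilon$,
\begin{equation}\label{init}
E_N(2)\lesssim\epsilon .
\end{equation}

\begin{prop}\label{boot}
There are constants $\theta>0$ and $C_1$, independent of $\epsilon$ and $s_1$,
with the following property. If the solution exists for $2\le s\le s_1$ and
satisfies
\begin{equation}\label{ba}
E_{N-5}(s)\le\theta
\end{equation}
there, then $E_N(s)\le C_1\epsilon s^\kappa$ and $E_{N-5}(s)\le C_1\epsilon$ for
$2\le s\le s_1$.
\end{prop}

The two bounds are proved in the next two subsections.

\subsection{Estimate of the top order energy}

By \eqref{sob} and \eqref{ba}, $te_{N-7}\lesssim\theta$. Put
$\mathcal E(s)=\int_{\cH_s}n_\alpha X^\alpha\,dx$. For small $\theta$, Lemma
\ref{ltop} and \eqref{div} give
\[
\tfrac14E_N^2\le\mathcal E\le E_N^2,\qquad
\mathcal E'(s)\le C\theta s^{-1}\mathcal E(s).
\]
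Fix $\theta$ so small that, in addition, $C\theta\le2\kappa$ and $te_0$ is as
small as Section \ref{sboot} requires. Gronwall's inequality and \eqref{init}
yield $E_N(s)\lesssim\epsilon s^\kappa$.

\subsection{Estimate of the lower order energy}

By \eqref{sob} we now have $M=te_{N-2}\lesssim\epsilon s^\kappa$. Lemma \ref{lnf}
gives
\begin{equation}\label{DR}
D\lesssim\epsilon^2t^{-1}s^{-1+2\kappa},\qquad
R\lesssim\epsilon^2t^{-1}s^{-2+3\kappa}.
\end{equation}
Since $r\le s^2$ in $\cK$,
\[
\int_{\cH_s\cap\cK}t^{-2}\,dx\le\int_{r\le s^2}\frac{dx}{s^2+r^2}
=\pi\log(1+s^2)\lesssim s^{2\kappa}.
\]
As $\kappa\le1/8$, it follows that
\[
E_{N-5}[\tilde u-u,\tilde v-v](s)\lesssim\|D\|_{L^2(\cH_s)}\lesssim\epsilon^2,
\qquad \|R\|_{L^2(\cH_s)}\lesssim\epsilon^2s^{-3/2}.
\]
We apply \eqref{lin} to $(\tilde u,\tilde v)$ and use the triangle inequality on
$\cH_2$ and on $\cH_s$. This gives
\[
E_{N-5}(s)\lesssim E_{N-5}(2)+\epsilon^2+\epsilon^2\int_2^s\tau^{-3/2}\,d\tau
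\lesssim\epsilon,
\]
which completes the proof of Proposition \ref{boot}.

\subsection{Closing the bootstrap}\label{send}

Choose $\epsilon_0$ so small that $E_N(2)\le\theta/2$ and
$C_1\epsilon_0\le\theta/2$. Let $s_*>2$ be the supremum of those $s_1$ for which
the hypotheses of Proposition \ref{boot} hold. Then $E_{N-5}\le\theta/2$ on
$[2,s_*)$. If $s_*$ were finite, \eqref{sob} and the continuation criterion in
the coordinates $(s,x)$ would extend the solution past $s_*$, and \eqref{ba}
would persist by continuity. Hence $s_*=\infty$. Extended by zero outside $\cK$,
the solution is global. By \eqref{sob}, and by \eqref{local} where $s\le2$,
\begin{equation}\label{final}
te_0\lesssim\epsilon,\qquad te_{N-2}\lesssim\epsilon s^\kappa
\qquad\text{in }\cK .
\end{equation}

For general data as in Theorem \ref{main}, approximate them in norm by smooth
data of size at most $\epsilon$ supported in $\{|x|<1\}$. On compact subintervals
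of the lifespan of $(u,v)$, the corresponding solutions converge to $(u,v)$ in
$H^{N+1}\times H^N$. By the equations and Sobolev's embedding, they also converge
in $C^{N-1}$. So \eqref{final} holds throughout that lifespan, which is infinite
by the continuation criterion in the coordinates $(t,x)$. By Lemma \ref{lnf}, the
bounds \eqref{DR} then hold in all of $\cK$.

\section{Proof of the decay and scattering results}\label{sS}

We recall the dispersive estimate for the wave equation in the plane, with its
proof.

\begin{lem}\label{ldisp}
Let $W(t)=\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$. For $f\in C_c^1(\R^2)$ and
$t>0$,
\[
\|W(t)f\|_{L^\infty}\lesssim t^{-1/2}\|f\|_{W^{1,1}} .
\]
\end{lem}

\begin{proof}
Fix $x$ and put $m(\rho)=\rho\int_{\mathbb S^1}|f(x+\rho\omega)|\,d\omega$. Then
$\int_0^\infty m\,d\rho=\|f\|_{L^1}$. Also $m\le\|\nabla f\|_{L^1}$, because
$\rho|f(x+\rho\omega)|\le\int_\rho^\infty|\nabla f(x+\sigma\omega)|\,\sigma\,d\sigma$.
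Poisson's formula gives
\[
2\pi|W(t)f(x)|\le\int_0^t\frac{m(\rho)\,d\rho}{\sqrt{t^2-\rho^2}}
\le\frac1{\sqrt t}\int_0^t\frac{m(\rho)\,d\rho}{\sqrt{t-\rho}}
\le\frac{\|f\|_{L^1}+2\|\nabla f\|_{L^1}}{\sqrt t},
\]
where the last integral was split at $t-\rho=1$.
\end{proof}

By \eqref{st} and \eqref{DR},
\begin{equation}\label{flat0}
D\lesssim\epsilon^2t^{-3/2+\kappa},\qquad
R\lesssim\epsilon^2t^{-2+3\kappa}(t-r)^{-1}.
\end{equation}
On the disc $\{r\le t-1\}$ we have $\int(t-r)^{-2}dx\le2\pi t$ and
$\int(t-r)^{-1}dx\le2\pi t\log t$. So at fixed $t\ge2$,
\begin{equation}\label{flat}
\|D(t)\|_{L^2}\lesssim\epsilon^2t^{-1/2+\kappa},\quad
\|R(t)\|_{L^2}\lesssim\epsilon^2t^{-3/2+3\kappa},\quad
\|R(t)\|_{L^1}\lesssim\epsilon^2t^{-1+\delta}.
\end{equation}

\begin{proof}[Proof of the decay estimates \eqref{decay}]
By \eqref{final}, \eqref{star} and \eqref{st},
\[
|v|\le e_0\lesssim\epsilon t^{-1},\qquad
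|\p u|\lesssim(t/s)e_0\lesssim\epsilon s^{-1}\le\epsilon t^{-1/2}.
\]
For $t\le3$ the bound for $u$ is contained in \eqref{local}. Let $\chi(t)$ be
smooth, equal to $0$ near $t=2$ and to $1$ for $t\ge3$. Then $\chi\tilde u$ has
zero data, and by \eqref{local} and \eqref{flat},
\[
\|\Box(\chi\tilde u)(t)\|_{W^{1,1}}\lesssim\epsilon t^{-1+\delta}.
\]
For $t\ge3$, Duhamel's formula and Lemma \ref{ldisp} give
\[
|\tilde u(t,x)|\lesssim\epsilon\int_0^t(t-\tau)^{-1/2}\tau^{-1+\delta}\,d\tau
\lesssim\epsilon t^{-1/2+\delta}.
\]
Since $|u-\tilde u|\le D$, the same bound holds for $u$ by \eqref{flat0}.
\end{proof}

\begin{proof}[Proof of scattering]
Put $U=(u,\p_tu,v,\p_tv)$, define $\tilde U$ in the same way from
$(\tilde u,\tilde v)$, and let
$\tilde F=(0,-\Box\tilde u,0,-\Box\tilde v+\tilde v)$. Then
\[
\|(U-\tilde U)(t)\|_{\cX_{N-5}}\lesssim\|D(t)\|_{L^2},\qquad
\|\tilde F(t)\|_{\cX_{N-5}}\lesssim\|R(t)\|_{L^2}.
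\]
The free wave-Klein-Gordon group $S(t)$ is isometric on $\cX_{N-5}$. By
\eqref{flat} and $3\kappa<1/2$, the integral in
\[
U_0^*:=\tilde U(2)+\int_2^\infty S(2-\tau)\tilde F(\tau)\,d\tau
\]
converges absolutely in $\cX_{N-5}$. By Duhamel's formula,
\[
\|U(t)-S(t-2)U_0^*\|_{\cX_{N-5}}
\lesssim\|D(t)\|_{L^2}+\int_t^\infty\|R(\tau)\|_{L^2}\,d\tau
\lesssim\epsilon^2t^{-1/2+3\kappa}.
\]
The right side tends to zero, and Theorem \ref{main} is proved.
\end{proof}

\end{document}
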